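\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\def \nwor {\mathop{\not\perp}^w}
\def \tp {{\rm tp}}
\def \eps {{\mathcal E}}
\def \Inv {{\rm Inv}}
\def \Mon {{\mathfrak C}}
\def \strok {\!\upharpoonright\!}
\def \fp {{\mathfrak p}}
\def \fq {{\mathfrak q}}
\def \fr {{\mathfrak r}}
\def \fs {{\mathfrak s}}
\def \F {{\mathcal F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}

\title{Joint invariants of asymmetric regular types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[top=25mm, bottom=3cm, left=25mm, right=25mm]{geometry}

\begin{document}
\maketitle

\begin{abstract}
An asymmetric regular type $\fp$ attaches a linear order $\Inv_{\fp,A}(M)$ to every model $M\supseteq A$. Moconja and Tanovi\'c proved that the invariants of two non-orthogonal, strongly regular types have isomorphic or anti-isomorphic Dedekind completions. We replace strong regularity by a condition which, in the countable case, is necessary as well as sufficient: either both types are convex, or a realization of each defines a non-empty part of a single class of the other. We then merge the invariants of a family of non-orthogonal types into one coloured order and list the coloured orders that arise from countable models. The list covers all countable families of convex types and, with no convexity assumption, all countable families of pairwise non-commuting types whose non-orthogonality is unbounded. For pairs that commute, or whose non-orthogonality is bounded, we show that the coloured orders which arise need not form a Borel class.
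\end{abstract}

Pillay and Tanovi\'c \cite{PT} defined regular global types in arbitrary first-order theories, and Moconja and Tanovi\'c \cite{MT} developed the theory of the asymmetric ones. If $\fp$ is regular and $A$-asymmetric, then the locus of $\fp_{\strok A}$ splits into linearly ordered classes, and Morley sequences over $A$ are the sequences that move upwards through these classes. The order type of the classes that meet a model $M$ is an invariant of $M$, denoted by $\Inv_{\fp,A}(M)$.

Theorem 4 of \cite{MT} compares the invariants of two such types when $\fp_{\strok A}\nwor\fq_{\strok A}$. If the non-orthogonality is bounded and the types are convex, the invariants are isomorphic or anti-isomorphic. If it is unbounded and the types are strongly regular, the same holds for the Dedekind completions. (The definitions are recalled below.) We first find the exact range of this theorem. Say that $\fp$ and $\fq$ are {\em linked over $A$} if for $a\models\fp_{\strok A}$ there is a non-empty $Aa$-definable set contained in a single class of $\fq$, and the same holds with $\fp$ and $\fq$ interchanged.

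\begin{theo}\label{T1}
Suppose that $\fp$ and $\fq$ are regular and $A$-asymmetric, that $\fp_{\strok A}\nwor\fq_{\strok A}$, and that they are either both convex over $A$ or linked over $A$. Let $M\supseteq A$ be a model.
\begin{enumerate}[(i)]
\item If $\fp$ and $\fq$ do not commute over $A$, then the Dedekind completions of $\Inv_{\fp,A}(M)$ and $\Inv_{\fq,A}(M)$ are isomorphic.
\item If they commute over $A$, then these completions are anti-isomorphic.
\end{enumerate}
In the bounded case this holds for the invariants themselves. In the unbounded case both types are simple over $A$.
\end{theo}

Example \ref{E_convex} gives an unbounded pair of convex types that are not strongly regular over any set. For countable theories the hypothesis of Theorem \ref{T1} cannot be weakened any further.

\begin{theo}\label{T2}
Suppose that $T$ and $A$ are countable, that $\fp$ and $\fq$ are regular and $A$-asymmetric, and that $\fp_{\strok A}\nwor\fq_{\strok A}$. The following are equivalent:
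\begin{enumerate}[(1)]
\item $\fp$ and $\fq$ are both convex over $A$, or they are linked over $A$.
\item For every model $M\supseteq A$ the Dedekind completions of $\Inv_{\fp,A}(M)$ and $\Inv_{\fq,A}(M)$ are isomorphic or anti-isomorphic.
\item For every countable model $M\supseteq A$, the order $\Inv_{\fp,A}(M)$ has at least two elements if and only if $\Inv_{\fq,A}(M)$ does.
\end{enumerate}
\end{theo}

Next we ask which invariants occur together. Let $\F$ be a family of regular, $A$-asymmetric types, no two of whose restrictions to $A$ are weakly orthogonal. We show that the classes of all members of $\F$ lie in one linear order, which is canonical up to reversal. Keep those points of this order that have a representative in $M$, and colour each by the types that represent it in $M$. The result is the {\em joint invariant} $\Inv_{\F,A}(M)$. Its points of colour $\fp$ form a copy of $\Inv_{\fp,A}(M)$ or of the reverse order.

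Call a type {\em rigid} if it is both simple and convex over $A$. Call it {\em right-isolated} if some definable subset of its locus is unbounded to the right in the common order, and define {\em left-isolated} likewise.

\begin{theo}\label{T3}
Suppose that $T$, $A$ and $\F$ are countable, and that
\begin{itemize}
\item[$(*)$] any two distinct non-rigid members of $\F$ form an unbounded pair and do not commute over $A$.
\end{itemize}
Let $J$ be a countable, possibly empty, linear order, each point of which has a non-empty set of colours from $\F$. Call a point {\em $\fq$-sharp} if $\fq$ is simple or the point lacks the colour $\fq$. Then $J\cong\Inv_{\F,A}(M)$ for some countable model $M\supseteq A$ if and only if any two colours of one point form a bounded pair and the following hold for every convex $\fq\in\F$:
\begin{enumerate}[(a)]
\item A point with a colour that forms a bounded pair with $\fq$ has the colour $\fq$.
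\item Strictly between any two $\fq$-sharp points there is a point of colour $\fq$.
\item If $\fq$ is right-isolated (left-isolated), then every $\fq$-sharp point has a point of colour $\fq$ to its right (left).
\item If $\fq_{\strok A}$ is isolated, then some point has the colour $\fq$.
\end{enumerate}
\end{theo}

For a single type this recovers the countable case of Theorem 2 of \cite{MT}, and it also decides which endpoints occur. It yields the full list for every countable family of convex types (Corollary \ref{C_convex}). For a pair, $(*)$ holds whenever one type is rigid, and whenever the pair is unbounded and non-commuting. In the latter situation, if neither type is convex, then any two countable orders occur as invariants, interleaved in any way.

One would like such a list without $(*)$. There is none, and each of the three ways in which a pair can violate $(*)$ gives a counterexample.

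\begin{theo}\label{T4}
There is a complete countable theory with simple, non-convex, regular, $\emptyset$-asymmetric types $\fp,\fq^+,\fq^-,\fr$, no two of whose restrictions to $\emptyset$ are weakly orthogonal, such that:
\begin{enumerate}[(i)]
\item $\{\fp,\fq^+\}$ is bounded and non-commuting, $\{\fp,\fq^-\}$ is bounded and commuting, and $\{\fp,\fr\}$ is unbounded and commuting;
\item for each of these three pairs, the joint invariants of countable models do not form a Borel class. In particular, no $L_{\omega_1\omega}$-sentence describes them.
\end{enumerate}
\end{theo}

We do not claim that every family violating $(*)$ behaves in this way. In particular, we have not decided whether a non-Borel class can occur for a pair with a convex, non-simple member.

The closest later work known to us is again by Moconja and Tanovi\'c. In \cite{MT2} they showed that the invariants of non-orthogonal, convex, stationarily ordered types are, up to reversal, equal or shuffled. They used this to classify the countable models of binary, stationarily ordered theories with few countable models. The idea of putting a whole non-orthogonality class on one line appears in \cite{MT2} and in \cite[Theorem 5]{MT3}. Theorem \ref{T1} is the counterpart of the shuffling result for regular types. It does not follow from that result, which needs a definable linear order on the locus and a unique type at each of its two ends. We know of no earlier version of Theorems \ref{T2} and \ref{T4}, or of Theorem \ref{T3} for several types in an arbitrary countable theory.

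In Section \ref{X_positions} we construct the common order and prove that it is homogeneous over finite chains of types with one direction. Section \ref{X_convexity} recasts convexity as local definability and proves Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{X_converse} and Theorem \ref{T3} in Section \ref{X_realizing}. Section \ref{X_borel} contains the construction for Theorem \ref{T4}.

\bigskip
We work in a monster model $\Mon$ of a complete theory $T$. Letters $a,b,\ldots$ may stand for finite tuples, $A$ and $B$ are small sets, and `definable' allows parameters. The restrictions of global types $\fp,\fq,\fr$ to $A$ are written $p,q,r$. References to \cite{MT} use the numbering of its arXiv version.

A non-algebraic, $A$-invariant global type $\fp$ is {\em regular over $A$} if for all $B\supseteq A$ and $a\models p$, either $a\models\fp_{\strok B}$ or $\fp_{\strok B}\vdash\fp_{\strok Ba}$. It is {\em strongly regular over $A$} if this holds for all $a$ satisfying some fixed formula of $p$. A pair $(a,a')$ of realizations of $p$ is {\em Morley} if $a'\models\fp_{\strok Aa}$, and $\fp$ is {\em $A$-asymmetric} if the reverse of a Morley pair is not Morley. `Regular and $A$-asymmetric' includes regularity over $A$.

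For such a type we use the following facts from \cite[Theorem 2.4 and Corollary 2.6]{MT}. There is an $A$-definable strict partial order $<_\fp$ in which all Morley pairs increase. The relation `neither $(a,a')$ nor $(a',a)$ is Morley' is an equivalence relation $\eps_\fp$ on $p(\Mon)$. The Morley pairs induce a linear order on its classes, which we call the {\em classes of $\fp$}.

The type $\fp$ is {\em simple} if $\eps_\fp$ is relatively definable. It is {\em convex} if $<_\fp$ can be chosen so that $a<_\fp x<_\fp a'$ with $a,a'\models p$ implies $x\models p$. Two types {\em commute over $A$} if $\fp(x)\otimes\fq(y)$ and $\fq(y)\otimes\fp(x)$ agree over $A$; equivalently, some pair $(a,b)$ satisfies both $a\models\fp_{\strok Ab}$ and $b\models\fq_{\strok Aa}$. If $p\nwor q$, the pair $\{\fp,\fq\}$ is {\em bounded} if for $a\models p$ some non-empty, relatively $Aa$-definable subset of $q(\Mon)$ lies between two classes of $\fq$. Otherwise it is {\em unbounded}. The Dedekind completion of a linear order is the least complete order containing it. As in \cite{MT}, the completion of the empty order has one element.

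We often use two standard consequences of compactness. For $B\supseteq A$, a $B$-invariant set that is definable, or relatively definable within $q(\Mon)$, is so over $B$. Hence an $A$-invariant subset of $p(\Mon)\times q(\Mon)$ with one relatively definable fibre is relatively $A$-definable.

\section{Positions}\label{X_positions}

\begin{assu}
In Sections \ref{X_positions}--\ref{X_realizing}, $\F$ is a non-empty family of regular, $A$-asymmetric types with $p\nwor q$ for all $\fp,\fq\in\F$. We fix a reference type $\fs\in\F$. All automorphisms fix $A$.
\end{assu}

For $\fp\in\F$ let $I_\fp(B)$ be the locus of $\fp_{\strok AB}$, and let $D_\fp(B)=p(\Mon)\smallsetminus I_\fp(B)$. Regularity says:
\begin{equation}\label{eq_reg}
a\in D_\fp(B)\quad\mbox{implies}\quad I_\fp(Ba)=I_\fp(B).
\end{equation}
So $(a,a')$ is Morley whenever $a\in D_\fp(B)$ and $a'\in I_\fp(B)$. It follows that $D_\fp(B)$ is the union of a proper initial segment of the classes of $\fp$. In particular, the sets $D_\fp(B)$ are linearly ordered by inclusion.

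A {\em $\fp$-point} is a realization of $p$ tagged with $\fp$; the tag is needed because distinct members of $\F$ may have the same restriction. A {\em point} is a $\fp$-point for some $\fp\in\F$. By non-orthogonality, $D_\fs(c)\neq\emptyset$ for every point $c$. Define an $A$-invariant total preorder on points by
$$c\preccurlyeq d\quad\mbox{iff}\quad D_\fs(c)\subseteq D_\fs(d).$$
Its strict part is $\prec$, read `to the left of'. Its equivalence relation is $\approx$, and the $\approx$-classes are called {\em positions}. A type $\fq\in\F$, and each $\fq$-point, is {\em backward} if $\fq$ commutes with $\fs$ over $A$, and {\em forward} otherwise. This is its {\em direction}. Note that $\fs$ is forward.

\begin{lem}\label{L_line}
Let $\fp,\fq\in\F$.
\begin{enumerate}[(i)]
\item A pair $(b,b')$ of $\fq$-points is Morley if and only if $b\prec b'$ (for forward $\fq$) or $b'\prec b$ (for backward $\fq$). Thus $\approx$ agrees with $\eps_\fq$ on $\fq$-points.
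\item There are $\fq$-points to the left and to the right of any point, and strictly between any two points $c\prec d$.
\item For a $\fq$-point $b$ and any point $c$, we have $b\in I_\fq(c)$ if and only if $c\prec b$ (for forward $\fq$) or $b\prec c$ (for backward $\fq$).
\item $\fp$ and $\fq$ commute over $A$ if and only if they have opposite directions.
\end{enumerate}
\end{lem}
\begin{proof}
Write $D$ for $D_\fs$.

(i) That Morley pairs are ordered as stated is \cite[Lemma 5.8]{MT}; we recall the argument. All Morley pairs are conjugate, so we may choose $b$, then an $\fs$-point $a$, and then $b'\in I_\fq(ab)$. If $\fq$ is backward, choose $a\in D(b)$. Commutativity gives $a\notin D(b')$, so $b'\prec b$. If $\fq$ is forward, choose $a\notin D(b)$. Non-commutativity gives $a\in D(b')$, so $b\prec b'$.

It remains to show that $\eps_\fq$-equivalent points $b,b'$ have one position. Suppose that $a\in D(b')\smallsetminus D(b)$. Choose $b_0,b_1$ with $(b_0,b)$ and $(b,b_1)$ Morley, and choose $a^*\in I_\fs(bb_0b_1)$. Some automorphism fixes $b$ and maps $a$ to $a^*$. It maps $b'$ to a point $b^*$ in the class of $b$, and $a^*\in D(b^*)$. But $(b_0,b^*)$ and $(b^*,b_1)$ are Morley, so $D(b^*)\subseteq D(b_0)\cup D(b_1)$. This contradicts the choice of $a^*$.

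\smallskip
(ii) Each $D(b)$ is a non-empty proper subset of the locus of a complete type. Hence, for any $\fs$-point $a$, there are $\fq$-points $b$ with $a\in D(b)$ and $\fq$-points $b$ with $a\notin D(b)$. Taking $a\notin D(c)$, and then $a\in D(c)$, we get $\fq$-points on either side of $c$.

Now let $a\in D(d)\smallsetminus D(c)$. Choose a $\fq$-point $b^*\succ c$ and $a^*\in I_\fs(cb^*)$. An automorphism fixing $c$ and mapping $a^*$ to $a$ maps $b^*$ to some $b\succ c$ with $a\notin D(b)$. Then $b\prec d$.

\smallskip
(iii) Let $\fq$ be forward; the other case is symmetric. The set $I_\fq(c)$ is closed to the right among $\fq$-points, so by (ii) it has an element to the right of $c$. It is a single orbit over $Ac$, so all its elements lie to the right of $c$.

Conversely, suppose that $c\prec b$, where $c$ is an $\fr$-point. Choose $b^*\in I_\fq(c)$ and $\fr$-points $c',c^*$ with $c\prec c'\prec b$ and $b^*\prec c^*$. By (i), some automorphism fixes $c$ and maps $c^*$ to $c'$. It maps $b^*$ to an element of $I_\fq(c)$ to the left of $b$. Therefore $b\in I_\fq(c)$.

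\smallskip
(iv) By (iii), the conditions $a\in I_\fp(b)$ and $b\in I_\fq(a)$ are incompatible when the directions agree, and equivalent when they differ.
\end{proof}

By (ii) and (iii), replacing $\fs$ by a forward type leaves $\preccurlyeq$ unchanged, and replacing it by a backward type reverses $\preccurlyeq$. So in proving a statement that is symmetric under reversal we may assume that a given type is forward.

\begin{defn}
The {\em joint invariant} $\Inv_{\F,A}(M)$ is the set of positions that contain a point of $M$, ordered by $\prec$. A position has {\em colour $\fp$} if it contains a $\fp$-point of $M$.
\end{defn}

By Lemma \ref{L_line}(i), the positions of colour $\fp$ form a copy of $\Inv_{\fp,A}(M)$ if $\fp$ is forward, and of its reverse if $\fp$ is backward.

A {\em chain} is a non-empty finite sequence of points $a_1\prec\cdots\prec a_n$. Its {\em gaps} are the $n+1$ sets of points lying to the left of $a_1$, strictly between two consecutive members, or to the right of $a_n$. The next lemma is our main tool.

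\begin{lem}\label{L_chain}
Suppose that all members of the chain $\bar a$ have the same direction as $\fp$, and let $G$ be a gap of $\bar a$.
\begin{enumerate}[(i)]
\item All $\fp$-points of $G$ have the same type over $A\bar a$.
\item An $A\bar a$-invariant set of points that meets $G$ has elements arbitrarily far to the right, and arbitrarily far to the left, within $G$. In particular, it is not contained in one position.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $\fp$ is forward.

(i) Let $\fq,\fr$ be forward and let $B$ be small. We first check that
\begin{equation}\label{eq_cut}
I_\fq(B)=\{b\models q\mid c\prec b\mbox{ for some }c\in I_\fr(B)\}.
\end{equation}
If $c\in I_\fr(B)$ and $b\in I_\fq(Bc)$, then $c\prec b$. As $I_\fq(B)$ is a single orbit over $AB$, the inclusion $\subseteq$ follows. By symmetry, every $c\in I_\fr(B)$ has an element of $I_\fq(B)$ to its left. As $I_\fq(B)$ is closed to the right among $\fq$-points, $\supseteq$ follows.

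By (\ref{eq_reg}) and (\ref{eq_cut}), if $c$ is a forward $\fr$-point and $c\in D_\fr(B)$, then $I_\fq(Bc)=I_\fq(B)$ for every forward $\fq$. Now let $c_1\prec\cdots\prec c_m$ be forward points, $c_k$ being a $\fq_k$-point. For $i<k-1$ we have $c_i\in D_{\fq_i}(c_{k-1})$. Adding these $c_i$ to $\{c_{k-1}\}$ one at a time, we obtain
$$I_{\fq_k}(c_1\ldots c_{k-1})=I_{\fq_k}(c_{k-1})\ni c_k .$$
By invariance, $\tp(c_1,\ldots,c_m/A)$ therefore depends only on $(\fq_1,\ldots,\fq_m)$. Apply this to the chains obtained by inserting a $\fp$-point of $G$ into $\bar a$.

\smallskip
(ii) Let $c\in G$ belong to the set, and let $d\in G$. Choose $\fp$-points $e\prec c$ and $e'\succ d$ in $G$. By (i), some automorphism fixes $\bar a$ and maps $e$ to $e'$. It maps $c$ to a point of $G$ to the right of $d$. The other side is symmetric.
\end{proof}

\begin{lem}\label{L_def}
Let $\fp,\fq\in\F$.
\begin{enumerate}[(i)]
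\item The relation $x\prec y$ on $p(\Mon)\times q(\Mon)$ is type-definable over $A$.
\item $\{\fp,\fq\}$ is bounded if and only if some (equivalently, every) $\fp$-point shares its position with a $\fq$-point. In that case the position of a $\fp$-point $a$ contains a non-empty, relatively $Aa$-definable subset of $q(\Mon)$.
\item If $\{\fp,\fq\}$ is unbounded or $\fq$ is simple, then $\prec$, $\approx$ and $\succ$ are relatively $A$-definable on $p(\Mon)\times q(\Mon)$.
\item If for some $\fq$-point $b$ one of $y\prec b$, $y\approx b$, $y\succ b$ is relatively definable within $q(\Mon)$, then $\fq$ is simple. If $\{\fp,\fq\}$ is bounded and $\fq$ is simple, then $\fp$ is simple.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix a $\fp$-point $a_0$ and a $\fq$-point $b_0\succ a_0$. We claim that $a\prec b$ holds if and only if there is a $\fp$-point $a'\succ a$ with $\tp(a',b/A)=\tp(a_0,b_0/A)$. This condition is type-definable by Lemma \ref{L_line}(i), and it implies $a\prec b$. Conversely, if $a\prec b$, choose $\fq$-points $b_1,b_2$ with $a\prec b_1\prec b$ and $b_2\prec a_0$. An automorphism mapping $(b_2,b_0)$ to $(b_1,b)$ maps $a_0$ to a suitable $a'$.

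\smallskip
(ii) By Lemma \ref{L_chain}(ii), a bounded $Aa$-invariant set of points lies in the position of $a$. Conversely, suppose that $a\approx b$. By (i), $x\not\approx y$ is type-definable on $p(\Mon)\times q(\Mon)$. So some $\theta(x,y)\in\tp(a,b/A)$ implies $x\approx y$ there, and $\theta(a,\Mon)\cap q(\Mon)$ is as required.

\smallskip
(iii) The set of $\fq$-points in the position of a given $\fp$-point is empty or, for simple $\fq$, a relatively definable class. Hence $\approx$ is relatively $A$-definable. Its complement is the disjoint union of the type-definable relations $\prec$ and $\succ$, and compactness finishes the proof.

\smallskip
(iv) The corresponding relation on $q(\Mon)^2$ is relatively $A$-definable, hence so is $\approx$. For the second claim take $a\approx b$. The class of $a$ consists of the $\fp$-points $x\approx b$, so it is relatively definable by (iii).
\end{proof}

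Part (ii) shows that boundedness is an equivalence relation on $\F$. It also shows that linked types form a bounded pair, and that the definable sets witnessing the link lie in the positions of their parameters.

\section{Convexity}\label{X_convexity}

Convexity is defined by means of an auxiliary order, but it is a local definability property of the locus. The compactness step in the next proof follows the proof of \cite[Proposition 4.5]{MT}.

\begin{lem}\label{L_convex}
The following are equivalent for $\fq\in\F$:
\begin{enumerate}[(1)]
\item $\fq$ is convex.
\item Every bounded set of $\fq$-points is contained in a definable subset of $q(\Mon)$.
\item For some points $c\prec d$, a definable subset of $q(\Mon)$ contains all $\fq$-points strictly between $c$ and $d$.
\end{enumerate}
If $\fq$ is convex and right-isolated, then (2) holds for all sets bounded on the left, and symmetrically.
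\end{lem}
\begin{proof}
Assume that $\fq$ is forward and write $<$ for $<_\fq$. For $\fq$-points, $b\prec b'$ implies $b<b'$, and $b<b'$ implies $b\preccurlyeq b'$.

If $<$ witnesses convexity, then the formulas $b_0<y<b_1$ with $b_0,b_1\models q$ prove (2). If also $Z\subseteq q(\Mon)$ is definable and unbounded to the right, then $(\exists z\in Z)\,b_0<y<z$ defines a subset of $q(\Mon)$ containing all $\fq$-points to the right of $b_0$. The left side is similar. Clearly (2) implies (3).

Assume that $\phi(y)$ defines a set as in (3), and choose $\fq$-points with $c\prec b_0\prec b_1\prec d$. Then $q(y)\cup\{b_0<y<b_1\}\vdash\phi(y)$. By compactness there is $\chi(y)\in q$ such that
$$\chi(y)\wedge b_0<y<b_1\ \vdash\ q(y).$$
By conjugation this holds for all $\fq$-points $b_0\prec b_1$. Restrict $<$ to $\chi(\Mon)$; Morley pairs still increase. Suppose that $b<y<b'$ in the restricted order, with $b,b'\models q$. Choosing $\fq$-points $b_0\prec b$ and $b_1\succ b'$, we get $y\models q$. So $\fq$ is convex.
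\end{proof}

Call a $\fp$-point {\em $\fq$-sharp} if $\fq$ is simple or $\{\fp,\fq\}$ is unbounded.

\begin{lem}\label{L_forced}
Suppose that $\fq\in\F$ is convex.
\begin{enumerate}[(i)]
\item If $\{\fp,\fq\}$ is bounded, then the position of a $\fp$-point $a$ contains a non-empty $Aa$-definable set of $\fq$-points.
\item If $c\prec d$ are $\fq$-sharp, then the $\fq$-points strictly between them form a non-empty $Acd$-definable set.
\item If $\fq$ is right-isolated and $c$ is $\fq$-sharp, then the $\fq$-points to the right of $c$ form a non-empty $Ac$-definable set. The same holds on the left.
\item If $\{\fp,\fq\}$ is unbounded, then $\fp$ is simple.
\end{enumerate}
\end{lem}
\begin{proof}
In (i)--(iii), Lemmas \ref{L_line} and \ref{L_def} provide a non-empty set which is relatively definable within $q(\Mon)$ over the stated parameters. By Lemma \ref{L_convex} it is contained in a definable subset of $q(\Mon)$, so it is definable. By invariance it is definable over those parameters.

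(iv) Choose $\fp$-points $a_0\prec a\prec a_1$. By (ii), the set $Y$ of $\fq$-points between $a_0$ and $a_1$ is definable. Let $\theta(x,y)$ relatively define $x\prec y$ on $p(\Mon)\times q(\Mon)$. By Lemma \ref{L_line}(ii), a $\fp$-point $x$ satisfies $x\approx a$ if and only if $(\forall y\in Y)(\theta(x,y)\leftrightarrow\theta(a,y))$. Now apply Lemma \ref{L_def}(iv).
\end{proof}

\noindent{\em Proof of Theorem \ref{T1}.} \ Let $\F=\{\fp,\fq\}$, $\fs=\fp$ and $J=\Inv_{\F,A}(M)$. Let $J_\fp,J_\fq\subseteq J$ be the two colour sets. Then $J_\fp\cong\Inv_{\fp,A}(M)$. The order $J_\fq$ is $\Inv_{\fq,A}(M)$ in the non-commuting case, and its reverse in the commuting case.

Suppose that the pair is bounded. By Lemma \ref{L_forced}(i), the types are linked under either hypothesis. A non-empty set definable over $M$ meets $M$, so $J_\fp=J_\fq$.

Suppose that the pair is unbounded. Then it is not linked, so both types are convex. By Lemma \ref{L_forced}(iv) both are simple, so all points are sharp for both. By Lemma \ref{L_forced}(ii), both colours occur strictly between any two elements of $J$. If $|J|\geq2$, it follows that $J_\fp$ and $J_\fq$ have the same Dedekind completion as $J$. If $|J|\leq1$, both completions have one element.\qed

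\begin{exm}\label{E_convex}
{\em An unbounded pair of convex types that are not strongly regular.}
Let $X$ be the union of two disjoint, countable, dense subsets $X_0,X_1$ of the square $(0,1)^2$. Choose them so that all coordinates of elements $x=(x',x'')$ of $X$ are distinct and none has the form $1/k$. Put $U_n=\{x\in X\mid \frac1{n+1}<x'<\frac1n\}$. Equip $X$ with predicates for $X_0$, $X_1$ and all $U_n$, with the relation $x'<y'$, and with the relations
$$x\in U_n\wedge x''<y',\qquad x\in U_n\wedge y\in U_m\wedge x''<y'',\qquad x\in U_n\wedge x''<1/k .$$
By density, the reduct to the symbols with $n,m<N$ and $k\leq N$ is homogeneous for every $N$. So the theory eliminates quantifiers.

In $\Mon$, call $x'$ {\em visible} always, and call $x''$ visible if $x$ lies in some $U_n$. A visible coordinate is {\em infinitesimal} if it is below every $1/k$. Let $\fp_i$ say that $x\in X_i$, that $x'$ is infinitesimal, and that $x'$ exceeds all infinitesimal visible coordinates of elements of $\Mon$. This type is complete, $\emptyset$-invariant and $\emptyset$-asymmetric. A realization $a$ of $p_i$ has only one visible coordinate. If $a$ does not realize $(\fp_i)_{\strok B}$, then $a'$ is at most an infinitesimal visible coordinate of a member of $B$. Hence $\fp_i$ is regular over $\emptyset$. The order $x'<y'$ on $X_i$ witnesses convexity. The order of positions is given by first coordinates, so $\{\fp_0,\fp_1\}$ is unbounded.

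Let $B$ be any small set and let $\phi\in(\fp_i)_{\strok B}$. Then $\phi$ holds throughout $X_i\cap U_n$ for large $n$. Take $b\models(\fp_i)_{\strok B}$ and then $a\in X_i\cap U_n$ with $a''$ infinitesimal and $b'<a''$. Neither does $a$ realize $(\fp_i)_{\strok B}$, nor does $b$ realize $(\fp_i)_{\strok Ba}$. So $\fp_i$ is not strongly regular over $B$.
\end{exm}

\section{Necessity of the hypothesis}\label{X_converse}

We use the Omitting Types Theorem in the following form. Let $T'$ be a countable consistent theory, not necessarily complete. Let countably many partial types be given, none of which is implied, modulo $T'$, by a single formula consistent with $T'$. Then some countable model of $T'$ omits all of them.

\begin{lem}\label{L_drop}
Let $(a,a')$ be a Morley pair in $\fp$, and let $Y$ be an $Aaa'$-definable set of $\fq$-points in the position of $a$. Then $Y$ is $Aa$-definable.
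\end{lem}
\begin{proof}
Let $\xi(y,a,a')$ define $Y$, and let $b\approx a$ be a $\fq$-point. By Lemma \ref{L_line}(iii), $a\in D_\fp(b)$ and $a'\in I_\fp(b)$. By (\ref{eq_reg}), $a'\in I_\fp(ab)$. Therefore
$$Y=\{b\models q\mid b\approx a\mbox{ and }\xi(b,a,x)\in\fp\}.$$
So $Y$ is $Aa$-invariant, and hence $Aa$-definable.
\end{proof}

\noindent{\em Proof of Theorem \ref{T2}.} \ Theorem \ref{T1} gives (1)$\Rightarrow$(2). An order has at least two elements exactly when its completion does, which gives (2)$\Rightarrow$(3).

Assume (3), and suppose that one of the types, say $\fp$, is not convex. We show that they are linked. Take $\F=\{\fp,\fq\}$. By a {\em $\fp$-pair} we mean a pair $a_1\prec a_2$ of $\fp$-points. All $\fp$-pairs have the same type over $A$, and so do all $\fq$-pairs.

Fix a $\fp$-pair $\bar a$. By (3), every countable model containing $A\bar a$ contains a $\fq$-pair. By the Omitting Types Theorem, there is a formula $\psi(\bar y,\bar x)$ over $A$ such that $\psi(\Mon,\bar a)$ is a non-empty set of $\fq$-pairs. In the same way there is a formula $\chi(\bar x,\bar y)$ over $A$ such that $\chi(\Mon,\bar b)$ is a non-empty set of $\fp$-pairs for one, and hence every, $\fq$-pair $\bar b$. Let $Z$ be the set defined by
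$$\exists\bar y\,\big(\psi(\bar y,\bar a)\wedge\chi(\bar x,\bar y)\big).$$

The two projections of $Z$ are $A\bar a$-definable subsets of $p(\Mon)$. If one of them met a gap of $\bar a$, it would contain all $\fp$-points of that gap by Lemma \ref{L_chain}(i). Then $\fp$ would be convex by Lemma \ref{L_convex}. Hence every $(x_1,x_2)\in Z$ satisfies $x_1\approx a_1$ and $x_2\approx a_2$.

Let $\bar b\in\psi(\Mon,\bar a)$. Since $\chi(\Mon,\bar b)\subseteq Z$, the $k$-th projection of $\chi(\Mon,\bar b)$ is a non-empty, $A\bar b$-invariant subset of the position of $a_k$. By Lemma \ref{L_chain}(ii), this position is not in a gap of $\bar b$. It follows that $b_1\approx a_1$ and $b_2\approx a_2$.

So the $k$-th projection of $\psi(\Mon,\bar a)$ lies in the position of $a_k$, and the $k$-th projection of $\chi(\Mon,\bar b)$ lies in the position of $b_k$. For each of $\bar a$ and $\bar b$, choose the $k$ that indexes the first member in the Morley order, and apply Lemma \ref{L_drop}. The two resulting sets witness that $\fp$ and $\fq$ are linked.\qed

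\section{Realizing joint invariants}\label{X_realizing}

The types in $\F$ may have opposite directions, so the order of a tuple of points need not determine its type. We therefore omit types over an incomplete theory, which prescribes only the order. Rigid points are then removed by quantifying over them, after which Lemma \ref{L_chain} applies.

\medskip
\noindent{\em Proof of Theorem \ref{T3}.} \ Suppose that $J=\Inv_{\F,A}(M)$. Two colours of one position form a bounded pair by Lemma \ref{L_def}(ii), and (a) follows from Lemma \ref{L_forced}(i). By (a), the points of $M$ in a $\fq$-sharp position are $\fq$-sharp in the sense of Section \ref{X_convexity}. So (b) and (c) follow from Lemma \ref{L_forced}(ii) and (iii). Condition (d) is clear.

For the converse, let $J$ satisfy the conditions. If $J$ is empty, then no member of $\F$ has an isolated restriction: such a member would be convex by Lemma \ref{L_convex}, contrary to (d). We can then omit all the restrictions. Assume from now on that $J\neq\emptyset$.

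If $\F$ has a non-rigid member, take it for $\fs$, reversing $J$ if necessary. By $(*)$, all non-rigid members are then forward. Also by $(*)$, each $j\in J$ has at most one non-rigid colour. Let $\fp_j$ be that colour if it exists, and any colour of $j$ otherwise.

For $K\subseteq J$, a {\em $K$-configuration} is a strictly increasing sequence $(a_j\mid j\in K)$ in which $a_j$ is a $\fp_j$-point. By Lemma \ref{L_def}(i), the $K$-configurations are the realizations of a partial type over $A$. By Lemma \ref{L_line}(ii), every finite configuration extends to a $J$-configuration. Let $T'$ be the theory of $\Mon$ with $A$ named, together with the statement that new constants $(c_j\mid j\in J)$ form a $J$-configuration. For $\fr\in\F$ let
$$\Sigma_\fr(y):\qquad y\models r,\ \mbox{ and }\ y\not\approx c_j\ \mbox{ for every $j\in J$ of colour $\fr$.}$$
This is a partial type, again by Lemma \ref{L_def}(i).

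Suppose that a countable model $M\prec\Mon$ of $T'$ omits every $\Sigma_\fr$. Then each $\fr$-point of $M$ is in the position of some $c_j$ with $j$ of colour $\fr$. Conversely, every colour of $j$ is represented in $M$ in the position of $c_j$. Indeed, $\fp_j$ is represented by $c_j$, and the other colours are convex, so Lemma \ref{L_forced}(i) applies to them. Thus $\Inv_{\F,A}(M)\cong J$.

It remains to verify the hypothesis of the Omitting Types Theorem. Suppose that a formula $\psi(y,\bar c)$ is consistent with $T'$ and implies $\Sigma_\fr(y)$ modulo $T'$. Here $\bar c=(c_j\mid j\in K)$ for a finite, non-empty $K\subseteq J$.

\smallskip
{\bf Claim 1.} Let $\bar a$ be a $K$-configuration and let $\models\psi(b,\bar a)$. Then $b$ is an $\fr$-point, and $b\not\approx a_j$ for all $j\in K$ of colour $\fr$. If $b$ lies in a gap of $\bar a$, then the corresponding gap of $K$ in $J$ has no point of colour $\fr$.

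The first two assertions hold because $\bar a$ extends to a $J$-configuration. Suppose that $j$ has colour $\fr$ and lies in the corresponding gap. The pair $\{\fp_j,\fr\}$ is bounded, so there is a $\fp_j$-point $a_j\approx b$. Extend $\bar a a_j$ to a $J$-configuration. For this interpretation of the constants, $b$ satisfies $\psi$ but not $\Sigma_\fr$. This contradiction proves the claim.

\smallskip
Fix a $K$-configuration $\bar a$ and $b$ with $\models\psi(b,\bar a)$. Let $\bar a'$ be the subsequence of those $a_j$ for which $\fp_j$ is not rigid.

\smallskip
{\bf Claim 2.} Let $e,e'$ be $\fs$-points with $e\prec a_j\prec e'$ for all $j\in K$. Then $b$ belongs to a subset $Y$ of $r(\Mon)$ which is definable over $A$ and the chain of forward points $e\bar a'e'$.

Let $Y$ be the union of the sets $\psi(\Mon,\bar d)$, where $\bar d$ ranges over the $K$-configurations that lie strictly between $e$ and $e'$ and have non-rigid part $\bar a'$. Then $b\in Y$, and $Y\subseteq r(\Mon)$ by Claim 1. For rigid $\fp_j$, the $\fp_j$-points between $e$ and $e'$ form an $Aee'$-definable set, by Lemma \ref{L_forced}(ii). Every order condition involving a rigid point is relatively definable, by Lemma \ref{L_def}(iii). So $\bar d$ ranges over an $Ae\bar a'e'$-definable set, and the claim follows.

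\smallskip
{\bf Case 1.} $\fr$ is not convex.

Then $\fr$ is non-rigid and forward. If $b\approx a_j$ with $\fp_j$ non-rigid, then $\fp_j=\fr$ by $(*)$, contrary to Claim 1. Choose $e,e'$ as in Claim 2, with $b$ strictly between them. Then $b$ lies in a gap of $e\bar a'e'$. By Lemma \ref{L_chain}(i), $Y$ contains all $\fr$-points of that gap. By Lemma \ref{L_convex}, $\fr$ is convex. A contradiction.

\smallskip
{\bf Case 2.} $\fr$ is convex.

If $b\approx a_j$, then $j$ has colour $\fr$ by (a), contrary to Claim 1. So $b$ lies in a gap $G$ of $\bar a$, and the corresponding gap of $K$ has no point of colour $\fr$.

We show that every $j\in K$ bounding this gap is $\fr$-sharp. Otherwise $\fr$ is not simple and $j$ has colour $\fr$, so that $\fp_j=\fr$. A rigid member of $\F$ would make every member simple, by Lemmas \ref{L_def}(iv) and \ref{L_forced}(iv). Hence $\F$ has no rigid member, and all its members are forward. By Lemma \ref{L_chain}(i), $\psi(\Mon,\bar a)$ contains all $\fr$-points of $G$. By Claim 1, it misses the position of $a_j$. If $a_j$ is the left end of $G$, then for every $\fr$-point $y$,
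$$a_j\prec y\quad\mbox{iff}\quad\big(\psi(y,\bar a)\wedge a_j<_\fr y\big)\ \vee\ b<_\fr y .$$
If $a_j$ is the right end, the same holds with all inequalities reversed. Either way $\fr$ is simple by Lemma \ref{L_def}(iv), a contradiction.

By (b), the gap is therefore not between two members of $K$. Say that it lies to the right of $K$; the other case is symmetric. By (c), $\fr$ is not right-isolated. Now choose $e,e'$ as in Claim 2, with $e'\prec b$. Then $Y$ meets the rightmost gap of $e\bar a'e'$. By Lemma \ref{L_chain}(ii), $Y$ is unbounded to the right, so $\fr$ is right-isolated. This contradiction completes the proof.\qed

\medskip
We spell out the result for convex types, where no condition on directions or boundedness is needed.

\begin{cor}\label{C_convex}
Suppose that $T$, $A$ and $\F$ are countable and that all members of $\F$ are convex. Let $k$ be the number of boundedness classes of $\F$.
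\begin{enumerate}[(i)]
\item If some member is not simple, then $k=1$ and every position of a joint invariant has all the colours. Every non-empty countable linear order occurs.
\item Suppose that all members are simple. If one of them is right-isolated (left-isolated), then all are. Up to isomorphism, countable models have exactly $(k+1)(k+2)$, $k+2$ or $1$ joint invariants, according as the members are isolated on neither side, on one side, or on both sides.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By Lemma \ref{L_forced}(iv), the non-simple member forms a bounded pair with every member. Apply Lemma \ref{L_forced}(i), and then Theorem \ref{T3} to that member alone.

(ii) All members are rigid, so $(*)$ holds. Suppose that $\fq$ is right-isolated and $\fr$ is not. Theorem \ref{T3} for $\{\fr\}$ gives a model with a last position of colour $\fr$. Condition (c) for $\fq$ and condition (b) for $\fr$ rule this out. The left side is symmetric. By Lemma \ref{L_convex}, $q$ is isolated if and only if $\fq$ is isolated on both sides.

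By (a), the colours of a position form a whole boundedness class. By (b), an invariant with at least two points is a dense order in which each of the $k$ classes occurs densely. By back-and-forth, it is determined by the presence and the classes of its endpoints. If neither side is isolated, we get the empty order, $k$ one-point orders and $(k+1)^2$ dense orders. If one side is isolated, the empty order and $k+1$ dense orders remain. If both are, only the order without endpoints remains.
\end{proof}

For $k=1$ the numbers $6$ and $3$ are familiar from Mayer's count of the countable models of o-minimal theories \cite{May}. The $(k+1)^2$ endpoint patterns of shuffled orders are listed in \cite[Section 2]{MT2}. The corollary says which of them occur for regular types, with no assumption on the ambient countable theory.

\section{A non-Borel class of invariants}\label{X_borel}

The theory for Theorem \ref{T4} has generic functions, in the spirit of Winkler \cite{W}. Certain triples of points force an infinite descending sequence of points, and no Morley sequence contains such a triple.

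A {\em frame} is a set with the following structure.
\begin{itemize}
\item A total preorder $\leq$, with strict part $<$ and equivalence relation $\sim$.
\item A partition into sets $P,Q,R$, such that each element of $R$ is alone in its $\sim$-class.
\item Subsets $C_0\supseteq C_1\supseteq\cdots$, where $C_0$ is the whole set.
\end{itemize}
The {\em level} of $x$ is $\ell(x)=\sup\{k\mid x\in C_k\}\leq\omega$. The level of a tuple is the least level of its entries. A triple $u=(x,y,z)$ is {\em active} if $x\in P$, $x<y$, $y\sim z$, and either $y=z\in R$, or $y\in P$ and $z\in Q$.

A {\em partial model} is a frame with partial functions $g_n$ $(n<\omega)$ on the active triples. Whenever the values are defined, they must satisfy
$$g_n(u)\in P,\qquad x<g_n(u)<y,\qquad \ell(g_n(u))\geq\ell(u),\qquad g_m(u)<g_n(u)\ \mbox{ for }n<m .$$
Let $T_0$ be the universal theory of partial models in which all values are defined. On inactive triples we put $g_n(x,y,z)=x$.

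A {\em pattern} consists of a number $k$ and a finite partial model $S$, listed as $\bar c\,\bar v$, in which all levels are at most $k$. We require that only finitely many values $g_n(u)$ are defined, and that each such $u$ has an entry in $\bar v$. Let $\theta_S(\bar c)$ be the diagram of $\bar c$ in the language $\{=,\leq,P,Q,R,C_0,\ldots,C_k\}$. Let $\eta_S(\bar c,\bar v)$ be the diagram of $\bar c\,\bar v$ in this language, together with the equations giving the defined values. The theory $T$ consists of $T_0$ and, for every pattern, the axiom
$$\forall\bar c\,\big(\theta_S(\bar c)\rightarrow\exists\bar v\,\eta_S(\bar c,\bar v)\big).$$

\begin{lem}\label{L_extend}
Every countable model of $T_0$ extends to a countable model of $T$ in which all new elements have finite level.
\end{lem}
\begin{proof}
First consider a countable partial model in which all values are defined on the active triples of infinite level. Suppose that $g_n(u)$ is undefined, where $u=(x,y,z)$ is active. Let $w$ be the least among $y$ and the defined values $g_m(u)$ with $m<n$. Add a new element of $P$, of level $\ell(u)$, as a new class immediately below the class of $w$, and declare it to be $g_n(u)$. The result is a partial model, and every new active triple has finite level. Repeating this $\omega$ times, with bookkeeping, we get a model of $T_0$ whose new elements have finite level.

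Now let $N\models T_0$ be countable and let $\bar c\in N$ satisfy $\theta_S$. Add new elements $\bar v$ with the sorts and levels they have in $S$. An element that is equivalent in $S$ to a member of $\bar c$ joins the class of that member. The others form new classes, placed as in $S$. Copy the defined values from $S$. Each triple involved has an entry in $\bar v$, so it has the same level as in $S$, and the level inequalities hold. We obtain a partial model as in the first paragraph, and we extend it to a model of $T_0$. Iterating over all patterns and tuples proves the lemma.
\end{proof}

\begin{lem}\label{L_QE}
$T$ is complete and eliminates quantifiers.
\end{lem}
\begin{proof}
Let $N,N'\models T$ be $\omega_1$-saturated. Let $f:B\to B'$ be an isomorphism between countable, possibly empty, substructures, and let $d\in N$. It suffices to extend $f$ to the countable substructure $B_1$ generated by $Bd$.

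By saturation we need only satisfy a finite part of the diagram of $B_1$ in $N'$. It involves tuples $\bar c\subseteq B$ and $\bar v\subseteq B_1\smallsetminus B$, predicates $C_j$ with $j\leq k$, and finitely many equations $g_n(u)=w$. Equations with $u\subseteq B$ are preserved by $f$, and those with $u$ inactive follow from the rest of the diagram. Keep the other equations, and replace each level $\ell$ by $\min(\ell,k)$. This makes $\bar c\,\bar v$ into a pattern $S$, and $f(\bar c)$ satisfies $\theta_S$. The axiom for $S$ supplies the images of $\bar v$.
\end{proof}

\noindent{\em Proof of Theorem \ref{T4}.} \ Each of the four global types says that $x$ has infinite level, and in addition:
$$\begin{array}{ll}
\fp:\ \ x\in P,\ x>c\mbox{ for all }c\in\Mon;\qquad & \fq^+:\ \ x\in Q,\ x>c\mbox{ for all }c\in\Mon;\\[2pt]
\fr:\ \ x\in R,\ x<c\mbox{ for all }c\in\Mon; & \fq^-:\ \ x\in Q,\ x<c\mbox{ for all }c\in\Mon.
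\end{array}$$
They are consistent by the axioms of $T$. Suppose that $x$ satisfies one of these descriptions over a substructure $B$. Then $x$ is not an entry of any active triple from $B\cup\{x\}$. So $B\cup\{x\}$ is a substructure whose isomorphism type is determined. By Lemma \ref{L_QE} the four types are complete, and they are clearly $\emptyset$-invariant.

Every $g_n(u)$ lies weakly between entries of $u$. Hence, for an arbitrary small set $B$, the type $\fp_{\strok B}$ is axiomatized by $x\in P$, $\ell(x)=\omega$ and $x>B$. If $a\models p$ does not realize $\fp_{\strok B}$, then $a\leq b$ for some $b\in B$, so $\fp_{\strok B}\vdash\fp_{\strok Ba}$. Thus $\fp$ is regular and $\emptyset$-asymmetric. The same argument applies to the other three types. No two restrictions are weakly orthogonal, since both $x<y$ and $y<x$ are consistent with them.

Take $\fs=\fp$. Then $\preccurlyeq$ is the restriction of $\leq$, so all four types are simple. The type $\fq^+$ is forward, while $\fq^-$ and $\fr$ are backward. A $\fp$-point shares its position with $\fq^\pm$-points, but with no $\fr$-point. This proves (i). Two inequivalent elements of infinite level, both in the same one of $P,Q,R$, form a model of $T_0$. By Lemma \ref{L_extend}, each of the four types has a two-element invariant in some model. By Lemma \ref{L_forced}(ii), none of them is convex.

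Let $\F$ be one of the three pairs. For a non-empty countable linear order $I$, let $I\cdot\omega=I+I+\cdots$, and let $W(I)$ be $I\cdot\omega$ followed by one more point. The points of $I\cdot\omega$ have only the colour $\fp$. The last point has both colours if $\F=\{\fp,\fq^\pm\}$, and only the colour $\fr$ if $\F=\{\fp,\fr\}$. We claim:
\begin{center}
$W(I)$ is the joint invariant of a countable model \ iff \ $I$ is not well-ordered.
\end{center}

Suppose that $W(I)\cong\Inv_{\F,\emptyset}(M)$. A $\fp$-point of $M$ from $I\cdot\omega$ and representatives of the last position give an active triple $u$ of infinite level. The values $g_n(u)$ are $\fp$-points of $M$, and they form a strictly descending sequence in $I\cdot\omega$. So $I$ is not well-ordered.

Conversely, suppose that $I$ is not well-ordered. Form a frame with one element of $P$ for each point of $I\cdot\omega$. At the top put either equivalent elements $y\in P$ and $z\in Q$, or a single element $y=z\in R$, according to $\F$. Give all elements infinite level. The active triples are exactly the $(x,y,z)$ with $x\in I\cdot\omega$. For each of them, let the values $g_n(x,y,z)$ be a descending sequence in a copy of $I$ above $x$. This is a model of $T_0$. Its extension given by Lemma \ref{L_extend} has joint invariant $W(I)$, which proves the claim.

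The map $I\mapsto W(I)$ is Borel on structures with domain $\omega$, and the well-orders on $\omega$ do not form a Borel set \cite{Ke}. This proves (ii).\qed

\end{document}
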